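# EXISTENCE AND VALIDITY OF MULTIPLE-TIME-SCALE EXPANSIONS BEYOND THE FIRST SLOW TIME

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Kahn and Zarmi found that, unless the Lie brackets of the resonant terms vanish, the solvability conditions of the Method of Multiple Time Scales (MMTS) leave the dependence on $T_n=\varepsilon^nt$, $n\ge2$, undetermined. We require the amplitudes and their derivatives to be bounded, and give a necessary and sufficient condition, in every dimension and every order, for this to be possible. The brackets need vanish only on a chain of attracting manifolds, and only after near-identity transformations.

When the condition holds, the dependence of the zero-order term on all the slow times is unique up to decaying transients. The expansion through order $\varepsilon^m$ then has error $O(\varepsilon^{m+2}t)$ for as long as this quantity is small.

The condition holds for every perturbation if and only if the first-order slow flow is attracted exponentially to a single equilibrium, limit cycle or Diophantine torus. The results on validity and on arbitrary perturbations are extended, under stated hypotheses, to expansions whose sensitivity to the initial point grows polynomially.

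## 1. Introduction

After the fast oscillations of a weakly nonlinear system have been removed, the MMTS deals with a slow system

$$\frac{dx}{d\tau}=F(x,\varepsilon)=F_1(x)+\varepsilon F_2(x)+\varepsilon^2F_3(x)+\dots,\qquad \tau=\varepsilon t. \tag{1}$$

Here $F$ is smooth, and $x$ lies in a connected manifold $U$, usually an open set of amplitudes. One writes $x=x_0+\varepsilon x_1+\dots+\varepsilon^mx_m$ as a function of the initial point $p$ and of independent times $T=(T_1,\dots,T_{m+1})$. With $D_n=\partial/\partial T_n$, the solvability conditions and the initial condition are

$$(D_1+\varepsilon D_2+\dots+\varepsilon^mD_{m+1})\,x\equiv F(x,\varepsilon),\qquad x(0;p)\equiv p\pmod{\varepsilon^{m+1}}. \tag{2}$$

The terms $x_1,\dots,x_m$ are the "free" amplitudes. We regard $U$ as embedded in a Euclidean space. If it is not open there, $x$ is a jet in $\varepsilon$, and the sum is projected onto $U$ when it is evaluated.

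Kodama [1] connected the consistency of Eq. (2), with the free amplitudes omitted, to the vanishing of the Lie brackets of the $F_n$. Kahn and Zarmi [2] showed that the free amplitudes restore consistency, but that Eq. (2) then fixes only the dependence on $T_1$. In their examples they fix the dependence on $T_2$ by excluding growth in $T_1$, a requirement that they regard as unrelated to validity.

That view is justified for $t=O(1/\varepsilon)$, but not on longer intervals. At fixed $\tau$, the true solution is $x_0(\tau,\varepsilon\tau,\dots)+\varepsilon x_1(\tau,0,\dots,0)+O(\varepsilon^2)$. If $x_0$ is to have error at most $C\varepsilon$ on $\tau$-intervals whose length tends to infinity, then $|x_1(\tau,0,\dots,0)|\le C$ for all $\tau$. This motivates the following definitions.

**Definitions.** The times range over a sector

$$T_1\ge0,\qquad 0\le T_{n+1}\le cT_n, \tag{3}$$

for some $c>0$. It contains the physical line $T_n=\varepsilon^nt$ when $\varepsilon\le c$. Consider a smooth solution of Eq. (2) on such a sector, with $p$ in a compact set $Q\subset U$.

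- It is a *non-secular expansion of order $m$* if $x_0$ stays in a compact subset of $U$, and the $x_k$ and all their $T$-derivatives are bounded.
- It is *uniform* if all derivatives in $(T,p)$ are bounded.
- $F$ is *expandable to order $m$* if a uniform expansion of order $m$ exists for every $Q$.

The derivative $\partial x_0/\partial p$ generates the homogeneous solutions of the equations for the free amplitudes. Uniformity therefore excludes secular growth in these solutions as well.

The relation of the MMTS to averaging and renormalization is discussed in [3, 4]. Murdock [5] showed that chaos can obstruct the use of additional time scales. Three-scale approximations on long intervals are analyzed in [6], and further pitfalls are reviewed in [7]. Attraction and iterated averaging give sufficient conditions for long-time estimates [8, 9]. Nested slow manifolds are constructed in [10], and a recent algorithmic treatment of the MMTS uses one slow time [11]. The closest exact criterion known to us concerns *linear* systems: the multiple semistability condition of Coderch, Willsky, Sastry and Castanon [12]. Theorem 1 below can be viewed as a nonlinear counterpart, which also allows persistent oscillations on every time scale.

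Examples with one and two degrees of freedom are presented in Sections 2 and 3. The structure that uniformity forces on the first-order flow is derived in Section 4. The general criterion, the error estimate and the classification are proved in Section 5. Section 6 treats non-uniform expansions.

## 2. Systems with a single degree of freedom

### 2.1 The Van der Pol oscillator

For $\ddot q+q=\varepsilon\dot q(1-q^2)$, write $q+i\dot q\approx Ae^{-it}$ and $\rho=|A|^2$. On $U=\mathbb C\setminus\{0\}$, the resonant terms are [2]

$$F_1=\tfrac12A\left(1-\tfrac14\rho\right),\qquad F_2=ig(\rho)A,\qquad g(\rho)=\tfrac18-\tfrac3{16}\rho+\tfrac{11}{256}\rho^2. \tag{4}$$

Their bracket does not vanish. Let $\theta_0+\varepsilon\theta_1+\dots$ be the argument of $x$. Eq. (2) gives

$$D_1\theta_0=0,\qquad D_1\theta_1+D_2\theta_0=g(|x_0|^2). \tag{5}$$

As $T_1\to\infty$, $|x_0|^2$ tends to $4$ exponentially. Hence $\theta_1$ is bounded exactly when $D_2\theta_0=g(4)=1/16$, the value selected in [2]. Only the behavior on the attracting circle matters.

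Section 5 shows that the phase is determined in this way on every $T_n$. It also shows that the order-$m$ expansion has error $O(\varepsilon)$ for $t=O(\varepsilon^{-m-1})$.

### 2.2 Oscillators with a cubic perturbation

**Duffing oscillator.** Here $F_n=ia_n\rho^nA$ with real $a_n$, and one may take

$$x_0=p\exp\Big(i\sum_na_n|p|^{2n}T_n\Big),\qquad x_k=0\quad(k\ge1).$$

The expansion is uniform if $U$ is one of the invariant circles. On a disc it is non-secular, with $\partial_px_0=O(1+T_1)$.

**Cubic damping.** Here $F_n=c_n\rho^nA$, with $c_1=-3/8$. Omit the times $T_n$, $n\ge2$. By scaling, $x_k=p|p|^{2k}f_k(|p|^2T_1)$, where $f(s)=\sum\mu^kf_k(s)$ solves $f'=\sum\mu^{n-1}c_n|f|^{2n}f$ with $f(0)=1$. For $v=|f|^{-2}$,

$$v'=\tfrac34-2\sum_{n\ge2}\mu^{n-1}(\operatorname{Re}c_n)\,v^{1-n},\qquad(\arg f)'=\sum_{n\ge2}\mu^{n-1}(\operatorname{Im}c_n)\,v^{-n}. \tag{6}$$

Thus $v_0=1+3s/4$, and induction gives $v_k=O(\log(2+s))$ for $k\ge1$. The coefficients of $(\arg f)'$ are then integrable, so the $f_k$ and their derivatives are bounded. The expansion is non-secular, with $\partial_px_k=O(1+T_1)$ for every $k$.

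Both oscillators, with data in a disc, are covered by Theorem 4.

## 3. Systems with two degrees of freedom

Consider two weakly coupled Van der Pol amplitudes,

$$\frac{dA_j}{d\tau}=\tfrac12A_j\left(1-\tfrac14|A_j|^2\right)+\varepsilon\left[i\nu_jA_j+\kappa(A_l-A_j)\right]+O(\varepsilon^2), \tag{7}$$

where $\{j,l\}=\{1,2\}$, $\kappa>0$ and $A_1A_2\ne0$. The higher terms are arbitrary, provided that they are invariant under a common phase shift.

The argument of Eq. (5) forces the zero-order phases to obey $D_2\theta_j=\nu_j+\kappa\sin(\theta_l-\theta_j)$. Their difference $\psi=\theta_1-\theta_2$ satisfies

$$D_2\psi=\Delta-2\kappa\sin\psi,\qquad\Delta=\nu_1-\nu_2. \tag{8}$$

This is a new slow system, on the attracting torus, and it must be tested in its turn. Section 5.1 gives the outcome:

- For $|\Delta|>2\kappa$, Eq. (7) is expandable to every order.
- For $|\Delta|<2\kappa$, the same holds once the initial points with the unstable value of $\psi$ are removed.
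- For $|\Delta|=2\kappa$, it is not expandable even to order one.

## 4. Symmetry structure of the first-order flow

Let $\varphi_\tau$ be the flow of $F_1$. We call $F_1$ *regular* if $\varphi_\tau$ exists for all $\tau\ge0$, and there are a connected submanifold $M$, closed in $U$, a smooth retraction $\Pi:U\to M$, and an effective action of a torus $G=(\mathbb R/2\pi\mathbb Z)^d$ on $M$, with two properties.

**(R1)** $M$ is invariant, and $\varphi_\tau$ acts on it as $\tau\omega\in G$, where the components of $\omega$ are rationally independent.

**(R2)** $\Pi\varphi_\tau=\varphi_\tau\Pi$, and $e_\tau=\varphi_\tau-\varphi_\tau\Pi$ tends to zero exponentially with all its derivatives, uniformly on compact sets.

The cases $M=U$ and $d=0$ are allowed, and $M$ need not be compact. By (R2), $D\varphi_\tau$ contracts $\ker D\Pi$ exponentially. Moreover $\Pi=\varphi_{-\tau}\Pi\varphi_\tau$ is a submersion everywhere, because it is one near $M$.

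### 4.1 Order zero

**Lemma 1.** *$F$ is expandable to order zero if and only if $F_1$ is regular.*

*Proof.* The only candidate is $x_0=\varphi_{T_1}(p)$. It is uniform if $F_1$ is regular, since $G$ is compact.

For the converse we use the compact-semigroup argument of de Leeuw and Glicksberg [13]. By Arzelà–Ascoli, the maps $\varphi_\tau$ are relatively compact in $C^\infty(U,U)$. Their limit points as $\tau\to\infty$ form a compact, connected, commutative semigroup $G$.

Given $g=\lim\varphi_{\tau_j}$ and $h=\lim\varphi_{s_j}$ in $G$, pass to subsequences for which $s_j-\tau_j\to\infty$ and $\varphi_{s_j-\tau_j}\to k$. Then $gk=h$. Hence $G$ is a group. Its identity $\Pi$ is a smooth idempotent map, so its image $M$ is a closed connected submanifold [14, Theorem 1.13].

The group $G$ acts effectively on $M$ and preserves an averaged Riemannian metric. The isometry group of a connected Riemannian manifold is a Lie group [15], so $G$ is a torus. The elements $\varphi_\tau\Pi$ are dense in it, which gives (R1).

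Every $g\in G$ satisfies $g=g\Pi$, so $e_\tau\to0$ in $C^\infty$. The closure of the forward orbit of a compact set is compact, and is mapped into itself by $\varphi_\tau$ and $\Pi$. Choose $s$ so that $e_s$ has Lipschitz constant at most $1/2$ on it. There,

$$|\varphi_sx-\Pi\varphi_sx|=|e_s(x)-e_s(\Pi x)|\le\tfrac12|x-\Pi x|.$$

Thus $e_\tau$ decays exponentially. All its derivatives are bounded, so by interpolation they also decay exponentially. ∎

The next lemma is a case of the classical theorem on asymptotic phase [16].

**Lemma 2.** *Suppose that a compact connected submanifold $M$ satisfies (R1) and attracts every orbit, and that the linearized flow on its normal bundle decays exponentially. Then $F_1$ is regular.*

*Proof.* The distance to $M$ decays exponentially, uniformly on compact sets. On $M$, $D\varphi_\tau$ is bounded. For any $\eta>0$, therefore, some $s$ gives $\|D\varphi_s\|\le e^{\eta s}$ near $M$. By the variational equations, all derivatives of $\varphi_\tau$ grow subexponentially on compact sets. Interpolation shows that $g\circ\varphi_\tau$ decays exponentially in $C^\infty$ whenever the smooth function $g$ vanishes on $M$.

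Let $r$ be the nearest-point projection onto $M$. The $\tau$-derivative of $\varphi_{-\tau}r\varphi_\tau$ is $D\varphi_{-\tau}\,(g\circ\varphi_\tau)$, with $g=Dr\,F_1-F_1\circ r$. This $g$ vanishes on $M$, so the maps converge exponentially in $C^\infty$ to a retraction $\Pi$ that commutes with the flow. Both $\varphi_\tau-r\varphi_\tau$ and $r\varphi_\tau-\varphi_\tau\Pi$ decay exponentially, which gives (R2). ∎

### 4.2 Reduction to the attracting manifold

A *near-identity transformation* is a composition of flows of vector fields $W$ for times $\varepsilon^j$, $j\ge1$. Pulling back by one such flow leaves $F_1,\dots,F_j$ unchanged and replaces $F_{j+1}$ by

$$F_{j+1}-[F_1,W],\qquad [F_1,W]=\frac{d}{d\tau}\varphi_\tau^*W\Big|_{\tau=0}. \tag{9}$$

If $h$ is a near-identity transformation and $x$ is a uniform expansion, then $h(x(T;h^{-1}p))$ is a uniform expansion of the transformed system, with the same $x_0$. Expandability is therefore invariant under these transformations.

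**Lemma 3.** *If $F_1$ is regular, a near-identity transformation brings $F$ to a form in which*

$$D\Pi\,F\equiv\bar F\circ\Pi\pmod{\varepsilon^{m+1}} \tag{10}$$

*for a field $\bar F=F_1+\varepsilon\bar F_2+\dots$ on $M$, called the reduced field.*

*Proof.* Proceed order by order. For $Y=F_{j+1}$, let $\bar Y$ be the restriction of $D\Pi\,Y$ to $M$, and put $\delta=D\Pi\,Y-\bar Y\circ\Pi$. Since $\delta$ vanishes on $M$, (R2) shows that

$$w(x)=-\int_0^\infty D\varphi_{-s}\,\delta(\varphi_sx)\,ds\ \in\ T_{\Pi x}M$$

converges with all its derivatives. Choose $W$ with $D\Pi\,W=w$. Then $D\Pi\,\varphi_\tau^*W$ is the same integral with lower limit $\tau$, so $D\Pi\,[F_1,W]=\delta$. The step (9) removes $\delta$. ∎

**Lemma 4.** *Under Eq. (10), $F$ is expandable to order $m$ if and only if $\bar F$ is.*

*Proof.* If $x$ is a uniform expansion of $F$, then $\Pi x$, with $p\in M$, is one of $\bar F$.

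Conversely, let $y$ be a uniform expansion of $\bar F$ with data in $\Pi(Q)$. We may assume $m\ge1$. We prescribe $x$ on the face $T_1=T_2/c$ of the sector, using two auxiliary maps.

First, choose a smooth $b(\tau,p)$ such that $b(0,p)=p$, $\Pi b=\varphi_\tau\Pi p$, and $b\in M$ for $\tau\ge\tau_1$. To obtain it, follow the orbit of $p$ into a tubular neighborhood of $M$ fibered by $\Pi$, and then shrink the fiber coordinate to zero.

Second, choose a smooth $\sigma(x,z)$, defined for $z\in M$ near $\Pi x$, such that

$$\Pi\sigma(x,z)=z,\qquad\sigma(x,\Pi x)=x,\qquad\sigma(x,z)=z\ \text{ if }x\in M.$$

To obtain it, lift the short geodesic from $\Pi x$ to $z$, using a complement of $\ker D\Pi$ that equals $TM$ along $M$.

On the face, put

$$x=\sigma\big(b(T_1,p),\,y(T;\Pi p)\big)\ \ (T_1\le\tau_1+1),\qquad x=y(T;\Pi p)\ \ (T_1\ge\tau_1).$$

The two formulas agree on their overlap. The first is defined if $c$ is taken small enough, because $y_0-\varphi_{T_1}\Pi p=O(c)$ for $T_1\le\tau_1+1$. These data have bounded derivatives, and they satisfy $x(0;p)=p$ and $\Pi x=y$.

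Now integrate the triangular system (2) in $T_1$, starting from the face. By regularity, $x_0$ stays in a compact set. Both $\Pi x$ and $y$ solve the reduced system with the same data, so $\Pi x=y$ throughout the sector.

To prove the bounds, use $s=T_1-T_2/c$, $T'=(T_2,\dots,T_{m+1})$ and $p$ as variables. Let $\xi$ be $x_k$ or one of its derivatives in $(T',p)$, other than $x_0$ itself. We use induction on $k$, and then on the order of the derivative. We have

$$\partial_s\xi=DF_1(x_0)\,\xi+\beta,$$

where $\beta$ is built from quantities already known to be bounded.

Differentiating $\Pi x=y$ and the constraint $x\in U$ expresses the part of $\xi$ transverse to $\ker D\Pi(x_0)$ through such quantities and derivatives of $y$. This part and its $s$-derivative are therefore bounded. The remaining part lies in $\ker D\Pi(x_0)$, is bounded at $s=0$, and obeys the linearized equation with bounded forcing. Exponential contraction makes it bounded. The $s$-derivatives of $\xi$ are then bounded by the equation itself. ∎

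## 5. Determination of the dependence on $T_n$, $n\ge2$: General case

### 5.1 The criterion

We call $\omega$ *Diophantine* if $|k\cdot\omega|\ge\gamma|k|^{-\nu}$ for some $\gamma,\nu>0$ and all integer vectors $k\ne0$. For $d\le1$ this always holds.

**Theorem 1.** *Let $m\ge1$. The system $F$ is expandable to order $m$ if and only if the following conditions hold.*

*(a) $F_1$ is regular.*

*(b) A near-identity transformation of $M$ brings the reduced field to the form $F_1+\varepsilon F'$, modulo $\varepsilon^{m+1}$, where every coefficient of $F'$ commutes with $F_1$.*

*(c) The derived system $F'$ on $M$ is expandable to order $m-1$.*

*The outcome does not depend on the transformations chosen. Condition (b) holds automatically if $\omega$ is Diophantine.*

Together with Lemma 1, $m$ applications of the theorem decide expandability to order $m$.

*Proof.* Condition (a) is necessary by Lemma 1. By Lemmas 3 and 4, we may assume $U=M$.

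Suppose that $F=F_1+\varepsilon F'+\varepsilon^jR+O(\varepsilon^{j+1})$, with $F'$ commuting with $F_1$. This holds initially with $j=1$ and $F'=0$. Put $x=\varphi_{T_1}(u)$ and $D'=D_2+\varepsilon D_3+\dots$. Since $G$ is compact, $u$ has the same boundedness properties as $x$. Eq. (2) becomes

$$D_1u=\varepsilon\left[F'(u)-D'u\right]+\varepsilon^j(\varphi_{T_1}^*R)(u)+O(\varepsilon^{j+1}). \tag{11}$$

**Orders below $j$.** In order zero, $D_1u_0=0$. Suppose that $u_0,\dots,u_{k-1}$ are independent of $T_1$, with $k<j$. Then $D_1u_k$ equals the coefficient of $\varepsilon^{k-1}$ in $F'(u)-D'u$, which is independent of $T_1$. Since $u_k$ is bounded, both vanish. Hence $u_0,\dots,u_{j-1}$ are independent of $T_1$, and

$$D'u\equiv F'(u)\pmod{\varepsilon^{j-1}}. \tag{12}$$

**Order $j\le m$.** At $T'=0$ we have $u_0=p$, and Eq. (11) gives $u_j=I(T_1)(p)$, where

$$I(\tau)=\int_0^\tau\varphi_s^*R\,ds-\tau v$$

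and $v$ is independent of $\tau$. Divide by $\tau$ and let $\tau\to\infty$. Equidistribution in $G$ shows that $v$ is the $G$-average $\langle R\rangle$. By uniformity, the fields $I(\tau)$ are bounded in $C^\infty$ on each compact set.

As in the Gottschalk–Hedlund argument [17], we average the bounded primitive. Let $W$ be a $C^\infty$ limit of $-\ell^{-1}\int_0^\ell I(\tau)\,d\tau$ along a sequence $\ell\to\infty$. Since $[F_1,I(\tau)]=\varphi_\tau^*R-R$, we obtain

$$[F_1,W]=R-\langle R\rangle. \tag{13}$$

The step (9) replaces $R$ by $\langle R\rangle$, which commutes with $F_1$. Induction on $j$ proves (b).

**The derived system.** Take any normalization as in (b), and apply Eq. (12) with $j=m+1$. It says that $u(T';p)$ is a uniform expansion of $F'$ of order $m-1$. This proves (c).

Conversely, assume (a)–(c), and let $u(T';p)$ be such an expansion. Then $D_1u=0$ and $\varepsilon[F'(u)-D'u]=O(\varepsilon^{m+1})$. Hence $\varphi_{T_1}(u)$ is a uniform expansion of $F$ of order $m$. Both implications hold for arbitrary choices of the transformations.

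Finally, decompose $R=\sum_kR_k$ into Fourier components under $G$, so that $\varphi_\tau^*R_k=e^{ik\cdot\omega\tau}R_k$. On compact sets, every $C^r$ norm of $R_k$ decays faster than any power of $|k|$. For Diophantine $\omega$, the series $W=\sum_{k\ne0}R_k/(ik\cdot\omega)$ therefore solves Eq. (13). ∎

**Uniqueness.** Iteration of the theorem gives manifolds $U=M_0\supset M_1\supset\dots\supset M_m$, retractions $\Pi_n:M_{n-1}\to M_n$, and flows $\varphi^{(n)}$ on $M_{n-1}$. These are the flows of the leading terms of the successive derived systems, starting with $\varphi^{(1)}=\varphi$.

**Corollary.** *If $F$ is expandable to order $m$, every non-secular expansion of that order satisfies, on the sector (3) with $c$ halved,*

$$x_0=\varphi^{(1)}_{T_1}\varphi^{(2)}_{T_2}\cdots\varphi^{(m+1)}_{T_{m+1}}\big(\Pi_m\cdots\Pi_1p\big)+O\Big(\sum_ne^{-\lambda T_n}\Big), \tag{14}$$

*for some $\lambda>0$. The sum runs over those $n\le m$ for which $M_n\ne M_{n-1}$.*

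*Proof.* The derivation of Eq. (12) used only non-secularity. It gives $\Pi_1x_0=\varphi^{(1)}_{T_1}u_0$, where $u_0$ is the leading term of a non-secular solution of the derived system, and $u_0(0)=\Pi_1p$. By (R2), $x_0-\Pi_1x_0$ is exponentially small in $T_1-T_2/c$. It vanishes if $M_1=M_0$. Repeat the argument for $u_0$, noting that $\varphi^{(n)}$ is uniformly Lipschitz on compact parts of $M_n$. ∎

**Return to the examples.** In Eqs. (4) and (7), Lemma 2 applies, and $M$ is a circle or a torus of equilibria. Thus (b) is empty. The construction in Lemma 3 can be made to respect the common phase shift.

For Eq. (4), the derived fields are then constant rotations of the circle. Constant fields $\omega_n$ on any torus have the uniform expansion $p+\sum_n\omega_nT_n$.

For Eq. (7) with $|\Delta|>2\kappa$, the leading derived field is linear in suitable angles $\chi(\psi)$ and $\theta_2+g(\psi)$, with $\chi$ rotating at a nonzero rate. The higher fields depend only on $\chi$. Quadratures in $\chi$ make them constant, even when the two frequencies are not Diophantine.

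For $|\Delta|<2\kappa$, Lemma 2 applies again on the basin of the phase-locked circle, and the subsequent fields are constant rotations. For $|\Delta|=2\kappa$, the only recurrent points form a circle whose normal direction is neutral. The derived field is then not regular, and (c) fails.

### 5.2 Time of validity

Let $\varphi^\varepsilon_\tau$ be the flow of Eq. (1). Let $X(\tau,p)$ be an expansion evaluated on the physical line.

**Theorem 2.** *If $F$ is expandable to order $m$, then for every non-secular expansion of that order there are $L,c_0>0$ such that, for small $\varepsilon$ and $p\in Q$,*

$$|\varphi^\varepsilon_\tau(p)-X(\tau,p)|\le L\varepsilon^{m+1}\tau\qquad\text{for }0\le\tau\le c_0\varepsilon^{-m-1}. \tag{15}$$

*Proof.* We prove a stability statement. Let $x,\tilde x$ be two curves in a fixed compact set, each satisfying Eq. (1) with a defect $O(\varepsilon^{m+1})$. We claim that their distance $d(\tau)$ obeys

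$$d(\tau)\le L\left(d(0)+\varepsilon^{m+1}\tau\right). \tag{16}$$

Near-identity transformations are uniformly bi-Lipschitz on compact sets. We may therefore assume Eq. (10), and apply the normalization (b) to the projected curves.

The curve $u=\varphi_{-\tau}\Pi x$ stays in a compact set. For $m=0$ it obeys $du/d\tau=O(\varepsilon)$. For $m\ge1$ it obeys $du/d(\varepsilon\tau)=F'(u)+O(\varepsilon^m)$. Directly in the first case, and by induction on $m$ in the second,

$$|\Pi x(\tau)-\Pi\tilde x(\tau)|\le C\left(d(0)+\varepsilon^{m+1}\tau\right). \tag{17}$$

Choose $s$ so that $e_s$ has Lipschitz constant at most $1/4$ on the compact set. For small $\varepsilon$, the same holds for $\varphi_s^\varepsilon-\varphi_s$. Writing $\varphi^\varepsilon_s=\varphi_s\Pi+e_s+(\varphi^\varepsilon_s-\varphi_s)$ gives

$$d(\tau+s)\le\tfrac12d(\tau)+C|\Pi x(\tau)-\Pi\tilde x(\tau)|+C\varepsilon^{m+1}.$$

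Iterating and using Eq. (17) proves Eq. (16) at multiples of $s$. Gronwall's inequality covers the intermediate times.

Non-secularity makes the defect of $X$ uniformly $O(\varepsilon^{m+1})$. Apply Eq. (16) in a compact neighborhood of the range of $x_0$. If $c_0$ is small, the estimate itself prevents the true solution from leaving that neighborhood. ∎

The bound is sharp, as the field $F=\varepsilon^{m+1}\partial_\theta$ on a circle shows. Eq. (16) allows time-dependent defects. It therefore applies also to the original oscillator equation, once averaging has reduced it to Eq. (1) with a remainder $O(\varepsilon^{m+1})$.

### 5.3 First-order flows that admit every perturbation

**Theorem 3.** *For a given $F_1$, the following are equivalent.*

*(i) $F_1+\varepsilon F_2$ is expandable to order one for every $F_2$.*

*(ii) Every $F$ with leading term $F_1$ is expandable to every order.*

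*(iii) All orbits of $F_1$ converge to one embedded invariant torus of dimension $d\ge0$. Its normal directions contract exponentially, and its flow is linear with Diophantine frequencies.*

*Proof.* Assume (iii). Lemma 2 gives (a), and (b) is automatic. The fields on the torus that commute with $F_1$ are constant, so (c) holds. This proves (ii), which implies (i).

Assume (i). Then $F_1$ is regular. Any field on $M$ occurs as $\bar F_2$, since it can be extended to $U$.

Suppose that a $G$-orbit $O$ is not all of $M$. Then $\dim O<\dim M$. In an invariant metric, take the gradient of $\frac12\operatorname{dist}(\cdot,O)^2$ and cut it off invariantly away from $O$. The resulting field commutes with $F_1$, so it can serve as $F'$. The points of $O$ are equilibria with an eigenvalue $1$, so its flow has unbounded derivative. This contradicts (c). Hence $M$ is a single orbit, and can be identified with $G$.

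If $\omega$ is not Diophantine, there are integer vectors $k_j$, with $|k_j|\ge2$ strictly increasing, such that $|k_j\cdot\omega|\le|k_j|^{-j}$. The function

$$f(\theta)=\sum_j|k_j|^{-j}\cos(k_j\cdot\theta) \tag{18}$$

is smooth. For $\bar F_2=f\,\partial_{\theta_1}$, condition (b) requires a smooth solution of $\omega\cdot\nabla W_1=f$. Its Fourier coefficients at all the $k_j$ would have modulus at least $1/2$, which is impossible. The remaining assertions in (iii) follow from (R2). ∎

## 6. Expansions with growing sensitivity

Uniformity excludes the shear and the algebraic decay met in Section 2.2. We now allow both. Let $U\subset\mathbb R^N$ be open, and let $\Omega\subset U$ be a compact connected domain with smooth boundary. We call $F$ *tempered on $\Omega$* if there is an $a\ge0$ such that, for every $m$, some non-secular expansion of order $m$ with data in $\Omega$ satisfies

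$$|\partial_px_k|\le C_m(1+T_1)^a,\qquad 0\le k\le m. \tag{19}$$

### 6.1 Time of validity

**Theorem 4.** *Let $\Omega$ be forward invariant under $\varphi^\varepsilon$ for small $\varepsilon$. Let a non-secular expansion of order $m$ satisfy Eq. (19), where $m\ge(4a+2)K+4$ and $K\ge1$. Then, for small $\varepsilon$, $p\in\Omega$ and $0\le\tau\le\varepsilon^{-K}$,*

$$|\varphi^\varepsilon_\tau(p)-X(\tau,p)|\le C\varepsilon^{m-(a+1)K},\qquad\|D\varphi^\varepsilon_\tau(p)\|\le C\varepsilon^{-aK}. \tag{20}$$

No stability of the true flow is assumed. It is deduced from the expansion.

*Proof.* Put $L=aK+1$, $\Lambda=\varepsilon^{-L}$ and $B=\varepsilon^{-K-L}$. The hypothesis on $m$ reads $m\ge2K+4L$. Let $\tau_*\le\varepsilon^{-K}$ be the largest time up to which $\|D\varphi^\varepsilon_\tau\|\le\Lambda$ on $\Omega$.

Let a curve $z$ satisfy Eq. (1) with defect at most $\delta$, and put $e=z-\varphi^\varepsilon_\tau(p)$. While $e$ is small, $e'=DF\,e+O(\delta+|e|^2)$. Since $\Omega$ is forward invariant, the propagator of the linear part is bounded by $\Lambda$ up to time $\tau_*$. Thus

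$$|e(\tau)-D\varphi_\tau^\varepsilon(p)\,e(0)|\le CB\Big(\delta+\sup_{s\le\tau}|e(s)|^2\Big). \tag{21}$$

Put $E=\Lambda|e(0)|+CB\delta$. If $BE\to0$ with $\varepsilon$, continuity gives $|e|\le2E$ on $[0,\tau_*]$. We use this twice.

First take $z=X$, so that $e(0)=0$ and $\delta=O(\varepsilon^{m+1})$. Then $B^2\delta\to0$, and

$$|X-\varphi_\tau^\varepsilon(p)|\le C\varepsilon^{m+1-K-L}. \tag{22}$$

Next put $h=\varepsilon^{K+3L+1}$. Let $w$ be a unit vector for which the segment from $p$ to $p+hw$ lies in $\Omega$, and take $z=\varphi_\tau^\varepsilon(p+hw)$. Then $B\Lambda h\to0$, and Eq. (21) gives

$$|\varphi_\tau^\varepsilon(p+hw)-\varphi_\tau^\varepsilon(p)-hD\varphi_\tau^\varepsilon(p)w|\le CB\Lambda^2h^2=C\varepsilon h.$$

The right side of Eq. (22) is at most $Ch$. By Eq. (19), $|X(\tau,p+hw)-X(\tau,p)|\le Ch\varepsilon^{-aK}$. Together, these estimates give $|D\varphi_\tau^\varepsilon(p)w|\le C\varepsilon^{-aK}$.

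The admissible vectors $w$ contain a cone of fixed opening, because $\partial\Omega$ is smooth. Hence $\|D\varphi_\tau^\varepsilon\|\le C\varepsilon^{-aK}<\Lambda/2$ on $[0,\tau_*]$. It follows that $\tau_*=\varepsilon^{-K}$, and Eq. (20) holds. ∎

### 6.2 Arbitrary perturbations

**Theorem 5.** *Let $F_1$ point strictly inward on $\partial\Omega$. Suppose that $\Omega$ contains an equilibrium, a periodic orbit, or a smooth invariant torus with linear flow. Then $F_1+\varepsilon F_2$ is tempered on $\Omega$ for every $F_2$ if and only if statement (iii) of Theorem 3 holds for the orbits starting in $\Omega$.*

The hypothesis on invariant sets is automatic if $N\le2$, by the Poincaré–Bendixson theorem. It is also automatic if $\Omega$ has nonzero Euler characteristic, by the Poincaré–Hopf theorem.

*Proof.* Sufficiency follows from Theorem 3, applied to the basin of the torus. For necessity, let $M$ be the given invariant torus, of dimension $d\ge0$. Passing to an orbit closure, we may assume that its frequencies are rationally independent. We use three perturbations.

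**Normal contraction.** Take $F_2=x-r(x)$ near $M$, where $r$ is the nearest-point projection. This leaves the flow on $M$ unchanged. It multiplies the linearized flow $\Phi^\perp(\tau)$ on the normal bundle by $e^{\varepsilon\tau}$. Theorem 4, with $K=2$, gives

$$\|\Phi^\perp(\varepsilon^{-2})\|\le C\varepsilon^{-2a}e^{-1/\varepsilon}<\tfrac12$$

for small $\varepsilon$, uniformly on $M$. Thus the normal directions contract exponentially, and the basin of $M$ is open.

**Global attraction.** At $T'=0$, the derivative $D_2x_0$ solves the variational equation of $F_1$. By Eq. (2), the function $\eta=x_1+\tau D_2x_0$ then satisfies

$$\eta'=DF_1\,\eta+F_2,\qquad\eta(0)=0. \tag{23}$$

Take $F_2=DF_1\,w$, with $w$ a constant vector. The solution is $\eta=D\varphi_\tau w-w$. Non-secularity therefore gives $\|D\varphi_\tau\|\le C(1+\tau)$ on $\Omega$.

Choose a small closed trapping neighborhood of $M$ whose boundary is transverse to the flow. A sublevel set of $\int_0^s\operatorname{dist}(\varphi_\tau x,M)^2d\tau$, with $s$ large, will do. Let $\vartheta(p)$ be the time at which the orbit of $p$ enters it. On the basin, $\vartheta$ is locally Lipschitz, and implicit differentiation gives

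$$|\nabla\vartheta|\le C\|D\varphi_\vartheta\|\le C'(1+\vartheta)\qquad\text{in }\Omega.$$

Along a smooth path in $\Omega$ starting on $M$, Gronwall's inequality bounds $\vartheta$ for as long as the path stays in the basin. A limit of points with bounded $\vartheta$ belongs to the basin. The path therefore cannot leave it, and $M$ attracts all of $\Omega$.

**Diophantine frequencies.** Lemma 2 supplies $\Pi$ on the basin. If $\omega$ is not Diophantine, let $F_2$ extend $f\,\partial_{\theta_1}$, with $f$ as in Eq. (18), and start at $\theta=0$. Then $\eta=g(\tau)\,\partial_{\theta_1}$, where $g(\tau)=\int_0^\tau f(\omega s)\,ds$.

In the angle coordinates, $D\Pi\,D_2x_0$ is constant along the orbit. Boundedness of $x_1$ implies that $g$ differs from a linear function by a bounded one. Since $f$ has mean zero, $g$ is bounded. Integration by parts shows that the mean of $g(\tau)e^{-ik_j\cdot\omega\tau}$ has modulus at least $1/2$ for every $j$. This contradicts Bessel's inequality. ∎

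## 7. Concluding remarks

The indeterminacy found in [2] is a property of the solvability conditions when no growth condition is imposed. For expandable systems, boundedness confines it to the transients in Eq. (14), and every choice of these transients obeys the same long-time error bound. Theorem 1 replaces the vanishing of all Lie brackets by an exact test. Theorem 3 shows that a first-order flow which passes this test at order one, for every perturbation, passes it at all orders.

Two questions remain open here. For an individual system, we have an exact existence criterion for uniform expansions, but not for tempered ones. We also do not know whether the hypothesis on invariant sets in Theorem 5 can be removed for $N\ge3$.

All our estimates are at finite order in $\varepsilon$. They do not detect the exponentially small coupling between time scales studied in [18].

## References

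[1] Y. Kodama, Normal form, symmetry and infinite dimensional Lie algebra for system of ODE's, *Phys. Lett. A* **191** (1994).

[2] P. B. Kahn and Y. Zarmi, Limitations of the method of multiple-time-scales, arXiv:nlin/0206045 (2002).

[3] A. H. Nayfeh, Resolving controversies in the application of the method of multiple scales and the generalized method of averaging, *Nonlinear Dyn.* **40** (2005).

[4] H. Chiba, Extension and unification of singular perturbation methods for ODEs based on the renormalization group method, arXiv:0911.4990 (2009).

[5] J. Murdock, Some foundational issues in multiple scale theory, *Appl. Anal.* **53** (1994).

[6] J. Murdock and L.-C. Wang, Validity of the multiple scale method for very long intervals, *Z. Angew. Math. Phys.* **47** (1996).

[7] F. Verhulst, Profits and pitfalls of timescales in asymptotics, *SIAM Rev.* **57** (2015).

[8] J. A. Sanders, F. Verhulst and J. Murdock, *Averaging Methods in Nonlinear Dynamical Systems*, 2nd ed., Springer (2007).

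[9] S. C. Persek, Iterated averaging for periodic systems with hidden multiscale slow times, *Pacific J. Math.* **112** (1984).

[10] I. Lizarraga, B. Rink and M. Wechselberger, Multiple timescales and the parametrisation method in geometric singular perturbation theory, arXiv:2009.10583 (2020).

[11] E. Koroglu and S. Jain, A computable multiple time scales framework for large systems of differential and difference equations, arXiv:2612.01562 (2026).

[12] M. Coderch, A. S. Willsky, S. S. Sastry and D. A. Castanon, Hierarchical aggregation of linear systems with multiple time scales, *IEEE Trans. Automat. Control* **28** (1983).

[13] K. de Leeuw and I. Glicksberg, Applications of almost periodic compactifications, *Acta Math.* **105** (1961).

[14] I. Kolář, P. W. Michor and J. Slovák, *Natural Operations in Differential Geometry*, Springer (1993).

[15] S. B. Myers and N. E. Steenrod, The group of isometries of a Riemannian manifold, *Ann. of Math.* **40** (1939).

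[16] N. Fenichel, Asymptotic stability with rate conditions II, *Indiana Univ. Math. J.* **26** (1977).

[17] W. H. Gottschalk and G. A. Hedlund, *Topological Dynamics*, American Mathematical Society (1955).

[18] G. Kozyreff and J. R. King, On the independence of the slow and fast scales in multiple-scale expansions, with application to Van der Pol's equation, arXiv:2606.27038 (2026).
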